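\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

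\title{Dunkl Operators for Arbitrary Homogeneous Measures\\ and a Converse to the Positivity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier transform, the Dunkl transform and Aoyama's $O(N)$-analogue each have a degree-one structure: commuting operators $D_n$ which, together with the coordinates $x_n$, span standard representations of $\mathfrak{sl}_2(\R)$. We determine all unitary structures of this kind on the polynomial ring. They correspond bijectively to the even homogeneous measures on $\R^N$ with Zariski dense support, so no reflection group is needed. In particular, every real hyperplane arrangement has commuting Dunkl operators, with involutions of the polynomial ring in place of reflections. We then prove that a reflection group reappears as soon as the intertwining operator is positive. Every positive structure is a product of the Dunkl structure of a finite reflection group and of structures of type $O(n)$, whose representing measures fill whole balls. This is a converse to R\"osler's positivity theorem. Finally, type $O(n)$ is not rigid: it contains an open set of smooth weights around each weight $|x|^{2b}$ with $b>0$.
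\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Fourier analysis and operators of degree one}

Let $E=\sum_n x_n\partial_n$ be the Euler operator on $\R^N$. The operators $\frac i2|x|^2$, $\frac i2\Delta$, $E+\frac N2$ span a copy of $\mathfrak{sl}_2(\R)$. Up to a phase, the Fourier transform is the Weyl element of the resulting unitary representation \cite{Ho}. Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO} built a deformation theory on this fact. The classical triple has a further property: it is quadratic in the operators $x_n$ and $\partial_n$, and the Fourier transform exchanges these. Apart from products, two families of deformations are known to keep this property.

Write $\sigma_\alpha$ for the reflection in $\alpha^\perp$. The first family is Dunkl's \cite{Du89}. For a root system with positive roots $R_+$, reflection group $W$ and invariant multiplicities $k_\alpha\ge0$, it is
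\begin{equation}\label{dunkl}
D_nf(x)=\partial_nf(x)+\sum_{\alpha\in R_+}k_\alpha\alpha_n\frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x},
\end{equation}
and its measure is $w_k\,dx=\prod_{\alpha\in R_+}|\ip\alpha x|^{2k_\alpha}dx$. The second family is due to Aoyama \cite{Ao}. For $b>-N/2$ it is
\begin{equation}\label{aoyama}
D_nf(x)=\partial_nf(x)+b\int_{S^{N-1}}\xi_n\frac{f(x)-f(\sigma_\xi x)}{\ip\xi x}\,d\xi ,
\end{equation}
where $d\xi$ is the uniform probability measure. Its measure is $|x|^{2b}dx$.

Both formulas come from a reflection group, and the known converse results suggest that little else is possible. For an arbitrary finite arrangement, the operators \eqref{dunkl} with $k_\alpha\ne0$ commute only if the arrangement is a root system and $k$ is invariant \cite{Ve}, \cite[Theorem 2]{BFV}. Etingof, Gan and Ginzburg \cite{EGG} attached Cherednik algebras to reductive groups and found one essential parameter for the orthogonal group. These results assume from the start a formula in terms of group elements.

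The stated aim of \cite{Ao} was to find degree-one structures within the $\widetilde{SL}(2,\R)$-framework. This raises two questions. Which degree-one structures exist, if no formula and no symmetry is prescribed? And what singles out the reflection groups among them? We answer both.

\subsection{Main results}

Let $\cP=\R[x_1,\dots,x_N]$, and let $\cP_m$ be its homogeneous part of degree $m$. We take as axioms the relations proved in \cite[Section 3]{Ao}.

\begin{dfn}[Degree-one structure]\label{def}
A degree-one structure on $\R^N$ is a tuple $D=(D_1,\dots,D_N)$ of linear operators on $\cP$, homogeneous of degree $-1$, with the following properties. Here $H:=\sum_nD_n^2$.
\begin{enumerate}
\item[(D1)] $[D_l,D_n]=0$, \ $[H,x_n]=2D_n$, \ and \ $[D_n,|x|^2]=2x_n$.
\item[(D2)] Let $D_n$ act on $\cW:=\cP e^{-|x|^2/2}$ by $D_n(pe^{-|x|^2/2})=(D_np-x_np)e^{-|x|^2/2}$. Then $\cW$ has an inner product for which each $x_n$ is symmetric and each $D_n$ is skew-symmetric.
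\end{enumerate}
\end{dfn}

The relations (D1) also express Wigner's compatibility conditions for an isotropic oscillator with commuting coordinates \cite{Wi,DOV}.

We call a measure $\omega$ on $\R^N$ \emph{admissible} if in polar coordinates $x=r\theta$ it has the form
\[
d\omega=r^{d-1}dr\,d\nu(\theta),
\]
where $d>0$, the measure $\nu$ on $S^{N-1}$ is finite and invariant under $\theta\mapsto-\theta$, and no nonzero homogeneous polynomial vanishes on $\supp\nu$. We identify proportional measures and normalize $\nu$ to mass one.

\medskip
\noindent\textbf{Classification.}
\emph{Degree-one structures correspond bijectively to admissible measures} (Theorem~\ref{class}). Each has a unitary Fourier transform $\cF$ on $L^2(\omega)$ with
\[
\cF D_n=ix_n\cF,\qquad \cF x_n=iD_n\cF,\qquad \cF^2f(x)=f(-x)
\]
(Theorem~\ref{fourier}). For the weight $\prod|\ip\alpha x|^{2k_\alpha}$ of an arbitrary real arrangement, $D_n$ is given by Dunkl's formula \eqref{dunkl} with each $\sigma_\alpha$ replaced by an involution $\tau_\alpha$ of $\cP$ (Theorem~\ref{arr}).

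\medskip
\noindent\textbf{Positivity.}
Every structure has an intertwining operator $V$, with $D_nV=V\partial_n$ and $V1=1$. We call $D$ \emph{positive} if
\[
Vp(x)=\int p\,d\mu_x\qquad(p\in\cP,\ x\in\R^N)
\]
for probability measures $\mu_x$. R\"osler \cite{Ro} proved that the structures \eqref{dunkl} are positive, and much of Dunkl analysis rests on her theorem. We show that $D$ is positive if and only if the semigroup $e^{t(H-|x|^2)}$ preserves positivity, and if and only if the single operator $\sum_n[D_n,x_n]$ does (Theorem~\ref{pos}). The kernel of $\cF$ is then bounded (Corollary~\ref{kernel}).

\medskip
\noindent\textbf{Rigidity.}
Put
\[
\cI(D):=\{f\in\cP: D_nf=\partial_nf\text{ for all }n\}.
\]
For $N\ge2$, we say that a positive structure is \emph{of type $O(N)$} if $\cI(D)=\R[|x|^2]$. This does not require its measure to be rotation invariant. Our main result is the following (Theorem~\ref{main}).

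\begin{quote}
\emph{A structure is positive if and only if it is an orthogonal product of the Dunkl structure of a finite reflection group $W$, with $k_\alpha>0$, and of positive structures of types $O(n_1),\dots,O(n_s)$. For $G=W\times O(n_1)\times\dots\times O(n_s)$ one has}
\[
\cI(D)=\cP^G,\qquad \supp\mu_x=\conv(Gx).
\]
\end{quote}

Thus an indecomposable positive structure consists of Dunkl operators as soon as one measure $\mu_x$ fails to fill the ball of radius $|x|$. No group appears in the hypothesis.

\medskip
\noindent\textbf{Flexibility.}
The finite type has finitely many parameters, whereas type $O(N)$ has infinitely many. For $b>0$ and every sufficiently small smooth even function $v$ on the sphere, the measure $(1+v(x/|x|))|x|^{2b}dx$ gives a positive structure of type $O(N)$ (Theorem~\ref{flex}).

\medskip
The table lists the basic positive structures.
\begin{center}
\begin{tabular}{l|l|c|l}
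Measure & Operators & $G$ & $\supp\mu_x$\\ \hline
$dx$ & $\partial_n$ & $\{1\}$ & $\{x\}$\\
$w_k\,dx$, \ $k>0$ & \eqref{dunkl} & $W$ & $\conv(Wx)$\\
$|x|^{2b}dx$, \ $b>0$ & \eqref{aoyama} & $O(N)$ & ball of radius $|x|$\\
$(1+v)|x|^{2b}dx$, \ $v$ small & Theorem~\ref{class} & $O(N)$ & ball of radius $|x|$
\end{tabular}
\end{center}

Section~\ref{S2} follows the pattern of \cite{BKO,Ao}. It uses the three-term relation for orthogonal polynomials in several variables and the commutativity of its lowering parts, both well known \cite{DX,AKS}. The new point is that these parts generate an $\mathfrak{sl}_2$-triple for every admissible measure. The proof of Theorem~\ref{arr} is modelled on ladder operators in one variable \cite{CI}.

In Section~\ref{S3}, the identity \eqref{adj} and the use of a minimum principle come from \cite{Ro} (see also \cite{RV}), but we run the argument in the opposite direction. Formula \eqref{path} is a probabilistic form of Dunkl's recursion for $V$ \cite{Du91}. For finite groups, chains of reflections are also used in \cite{JJLW}, and we claim nothing new about $\mu_x$ in that case.

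The main step is Subsection~\ref{S41}. There we show that commutativity turns each jump of the associated Markov chain into a global reflection symmetry of $\cI(D)$. The test functions are of a kind familiar from the differentiation of Lipschitz functions \cite{AM}.

\section{Degree-one structures via orthogonal polynomials}\label{S2}

This section proves the classification and constructs the Fourier transform. Operators are extended complex linearly when needed, and $\{A,B\}=AB+BA$.

\subsection{The basic relations}

We first draw some consequences from (D1). Put
\[
T_{ln}:=[D_l,x_n],\qquad \tD_n:=D_n-\tfrac12x_n,\qquad \cN:=E-H .
\]

\begin{lmm}[The $\mathfrak{sl}_2$-triple]\label{basic}
Let $D$ satisfy (D1). There is $d\in\R$ such that
\begin{equation}\label{triple}
[H,|x|^2]=2\sum_n\{D_n,x_n\}=4E+2d .
\end{equation}
The operators $T_{ln}=T_{nl}$ preserve the degree and commute with $|x|^2$. The operators $\tD_n$ commute, and
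\begin{equation}\label{tilde}
\sum_n\tD_n^2=\tfrac14|x|^2-\cN-\tfrac d2 .
\end{equation}
\end{lmm}

\begin{proof}
The first equality in \eqref{triple} follows from $[H,x_n]=2D_n$. Since $[[H,|x|^2],x_n]=[[H,x_n],|x|^2]=4x_n$, the operator $[H,|x|^2]-4E$ commutes with every $x_n$. It preserves the degree, so it is a scalar. Next, $T_{ln}=\frac12[[H,x_l],x_n]$ is symmetric in $l,n$, and $[T_{ln},|x|^2]=[2x_l,x_n]=0$. The symmetry gives $[\tD_l,\tD_n]=0$, and \eqref{tilde} follows from \eqref{triple}.
\end{proof}

Define $\iota:\cP\to\cW$ by $\iota p(x)=p(\sqrt2x)e^{-|x|^2/2}$. Then
\begin{equation}\label{iota}
x_n\iota=\tfrac1{\sqrt2}\,\iota x_n,\qquad D_n\iota=\sqrt2\,\iota\tD_n,\qquad
\tfrac12(|x|^2-H)\iota=\iota\bigl(\cN+\tfrac d2\bigr).
\end{equation}
Hence (D2) holds if and only if $\cP$ has an inner product with
\begin{equation}\label{star}
x_n^*=x_n,\qquad D_n^*=x_n-D_n .
\end{equation}
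For an admissible $\omega$, let $\gamma:=c\,e^{-|x|^2/2}\omega$, with $c$ chosen so that $\gamma$ has mass one. Up to a constant, $\iota$ is an isometry from $L^2(\gamma)$ to $L^2(\omega)$. The measure $\gamma$ has all exponential moments, so $\cP$ is dense in $L^p(\gamma)$ for $p<\infty$.

\subsection{The classification}

Let $\omega$ be admissible. Let $\cH_m$ be the orthogonal complement of $|x|^2\cP_{m-2}$ in $\cP_m$ for the inner product of $L^2(\nu)$. Then $\cP=\bigoplus_{\ell,m}|x|^{2\ell}\cH_m$. The spaces $\cH_m$ are mutually orthogonal in $L^2(\nu)$. For degrees of equal parity this holds by definition, and otherwise because $\nu$ is even. Define
\begin{equation}\label{Hdef}
H(|x|^{2\ell}Y):=2\ell(2\ell+2m+d-2)|x|^{2\ell-2}Y\quad(Y\in\cH_m),\qquad D_n:=\tfrac12[H,x_n].
\end{equation}

\begin{thm}[Classification of degree-one structures]\label{class}
The operators \eqref{Hdef} form a degree-one structure with $\sum_nD_n^2=H$. The number $d$ is that of \eqref{triple}, and the inner product in (D2) is that of $L^2(\omega)$. Every degree-one structure arises in this way from exactly one admissible measure.
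\end{thm}

\begin{proof}
\emph{Existence.} From \eqref{Hdef} we get $[H,|x|^2]=4E+2d$. Therefore $[D_n,|x|^2]=\frac12[[H,|x|^2],x_n]=2x_n$. If $f$ is a polynomial in $r^2$ and $Y\in\cH_m$, then
\[
\cN(fY)=\Bigl(-f''-\frac{2m+d-1}rf'+rf'+mf\Bigr)Y .
\]
The radial operator is symmetric for the measure $e^{-r^2/2}r^{2m+d-1}dr$. So $\cN$ is symmetric in $L^2(\gamma)$.

Since $\cN=e^{-H/2}Ee^{H/2}$, its eigenspace for the eigenvalue $m$ is $\cV_m:=e^{-H/2}\cP_m$. These spaces are mutually orthogonal, so $\cV_m$ is the space of orthogonal polynomials of degree $m$ for $\gamma$. Its elements have parity $(-1)^m$. As $x_n$ is symmetric, it follows that $x_n=A_n^++A_n^-$, where $A_n^\pm\cV_m\subset\cV_{m\pm1}$ and $(A_n^-)^*=A_n^+$. Now
\[
A_n^+-A_n^-=[\cN,x_n]=x_n-2D_n .
\]
Thus $D_n=A_n^-$, which proves \eqref{star}. The part of the identity $[x_l,x_n]=0$ that maps $\cV_m$ to $\cV_{m-2}$ is $[D_l,D_n]=0$.

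The corresponding part of $|x|^2$ is $\sum_nD_n^2$. On the other hand, $e^{-H/2}|x|^2e^{H/2}=|x|^2-2E-d+H$, so
\[
|x|^2=e^{-H/2}|x|^2e^{H/2}+(2\cN+d)+H .
\]
The three terms map $\cV_m$ to $\cV_{m+2}$, $\cV_m$ and $\cV_{m-2}$. Hence $\sum_nD_n^2=H$.

\emph{The converse.} Let $D$ be a degree-one structure. Take an inner product satisfying \eqref{star} and $\ip11=1$. Put $\varphi(p)=\ip p1$, so that $\ip pq=\varphi(pq)$. By \eqref{tilde}, $\cN$ is symmetric. Since $\cN1=0$, we obtain
\begin{equation}\label{phi}
m\varphi(p)=\varphi(Hp)\qquad(p\in\cP_m).
\end{equation}
So $\varphi$ is determined by $H$ and vanishes in odd degrees. Moreover $H^*=|x|^2-2E-d+H$ and $\varphi(H^*p)=\ip p{H1}=0$. Together with \eqref{phi}, this gives
\[
\varphi(|x|^2p)=(m+d)\varphi(p)\qquad(p\in\cP_m).
\]
In particular $d=\varphi(|x|^2)>0$.

Let $c_m$ be the $m$-th moment of the probability measure proportional to $e^{-r^2/2}r^{d-1}dr$ on $(0,\infty)$. Then $c_{m+2}=(m+d)c_m$. Define $\psi:=\varphi/c_m$ on $\cP_m$. The functional $\psi$ vanishes on $(|x|^2-1)\cP$. Modulo this ideal, each $p$ equals $p_0+p_1$ with $p_0,p_1$ homogeneous of even and odd degree. So $\psi(p^2)=\psi(p_0^2)+\psi(p_1^2)\ge0$.

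In the Hilbert space defined by $\psi(pq)$, the $x_n$ are commuting symmetric operators with $\sum x_n^2=1$. They are therefore bounded. By the spectral theorem, $\psi$ is integration against a probability measure $\nu$ on $S^{N-1}$. This measure is even, and $\psi(p^2)>0$ for homogeneous $p\ne0$. Hence $(\nu,d)$ defines an admissible measure, and $\varphi(p)=\int p\,d\gamma$.

Finally, $\cN$ is symmetric and acts as $m$ on polynomials of degree $m$, modulo lower degrees. So it acts as $m$ on the orthogonal polynomials of degree $m$. Thus $H=E-\cN$ and $D_n=\frac12[H,x_n]$ are the operators \eqref{Hdef}. The measure is unique, because $D$ determines $d$ and $\varphi$.
\end{proof}

\begin{exm}[Known structures and products]
For uniform $\nu$ and $d=N+2b$, formula \eqref{Hdef} is the operator $H_b$ of \cite{Ao}, and we recover \eqref{aoyama}. The operators \eqref{dunkl} satisfy (D1), and they satisfy (D2) for $w_k\,dx$ \cite{Du89,DX}. By uniqueness they are the structure of that measure. Structures $D'$ and $D''$ on two Euclidean spaces define a \emph{product} structure on the orthogonal sum, each acting in its own variables. Its measure is $\omega'\otimes\omega''$.
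\end{exm}

\subsection{The generalized Fourier transform}

Next we transfer the structure to $L^2(\omega)$. As in \cite{Ao}, $\pi_\lambda$ denotes the unitary representation of $\widetilde{SL}(2,\R)$ of lowest weight $\lambda+1>0$.

\begin{thm}[The Fourier transform of an admissible measure]\label{fourier}
The triple $\frac i2|x|^2$, $\frac i2H$, $E+\frac d2$ on $\cW$ integrates to a unitary representation of $\widetilde{SL}(2,\R)$ on
\[
L^2(\omega)\cong\sideset{}{^\oplus}\sum_{m\ge0}\pi_{m+\frac d2-1}\otimes\cH_m .
\]
The operator $\cF:=i^{d/2}\exp\bigl(\frac{\pi i}4(H-|x|^2)\bigr)$ is unitary and satisfies $\cF^2f(x)=f(-x)$. On $\cW$,
\[
\cF D_n=ix_n\cF,\qquad \cF x_n=iD_n\cF .
\]
\end{thm}

\begin{proof}
The triple acts on the dense subspace $\cW$ by skew-symmetric operators. For $Y\in\cH_m$, the space $\mathbb C[|x|^2]\,Ye^{-|x|^2/2}$ is the module of lowest weight $m+\frac d2$. An orthogonal sum of such modules integrates to the Hilbert sum of the corresponding unitary representations \cite[Facts 3.26, 3.27]{BKO}.

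By \eqref{iota}, $\cF$ acts as $(-i)^m$ on $\iota\cV_m=e^{-|x|^2/2}e^{-H/4}\cP_m$. This gives the formula for $\cF^2$. Also $(x_n\pm D_n)\iota=\sqrt2\,\iota A_n^\mp$. Hence $\cF(x_n\pm D_n)=\pm i(x_n\pm D_n)\cF$, which gives the last two relations.
\end{proof}

\subsection{Dunkl operators for an arbitrary arrangement}

The construction takes a familiar form for hyperplane weights. We abbreviate $\ip\alpha x$ to $\alpha(x)$.

\begin{thm}[Involutions in place of reflections]\label{arr}
Let $\mathcal A$ be a finite set of pairwise non-proportional unit vectors, let $k_\alpha>0$, and let $\omega=\prod_{\alpha\in\mathcal A}|\alpha(x)|^{2k_\alpha}dx$. There are degree-preserving involutions $\tau_\alpha$ of $\cP$, commuting with $|x|^2$ and $H$, such that $\alpha(x)$ divides $p-\tau_\alpha p$ and
\[
D_np=\partial_np+\sum_{\alpha\in\mathcal A}k_\alpha\alpha_n\frac{p-\tau_\alpha p}{\alpha(x)} .
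\]
If $\omega$ is invariant under $\sigma_\alpha$, then $\tau_\alpha=\sigma_\alpha$.
\end{thm}

\begin{proof}
For $Y\in\cH_m$ define $\Theta_\alpha Y\in\cP_{m-1}$ by
\[
\int(\Theta_\alpha Y)\,q\,d\nu=2\int\frac{Yq}{\alpha}\,d\nu\qquad(q\in\cP_{m-1}).
\]
The integral converges because $k_\alpha>0$. Extend $\Theta_\alpha$ to $\cP$ so that it commutes with $|x|^2$, and put $\tau_\alpha:=1-\alpha\Theta_\alpha$.

Taking $q\in\alpha\cP_{m-2}$ shows that $\alpha\Theta_\alpha Y\in\cH_m$. So $\tau_\alpha$ preserves $\cH_m$ and commutes with $H$. If $\alpha$ divides $Y\in\cH_m$, then $\Theta_\alpha Y=2Y/\alpha$ and $\tau_\alpha Y=-Y$. Applying this to $Y-\tau_\alpha Y$ gives $\tau_\alpha^2=1$.

Let $Y\in\cH_m\subset\cV_m$ and $q\in\cP_{m-1}$. By \eqref{star} and orthogonality, $\int(D_nY)q\,d\gamma=\int x_nYq\,d\gamma$. The weight has a locally integrable gradient and $\int Y\partial_nq\,d\gamma=0$, so integration by parts gives
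\[
\int(\partial_nY)q\,d\gamma=\int Yq\Bigl(x_n-\sum_\alpha\frac{2k_\alpha\alpha_n}{\alpha(x)}\Bigr)d\gamma .
\]
Subtracting, we find $D_nY-\partial_nY=\sum_\alpha k_\alpha\alpha_n\Theta_\alpha Y$. The operators on both sides commute with $|x|^2$, so the formula holds on $\cP$.

If $\omega$ is $\sigma_\alpha$-invariant, then $\cH_m$ splits into $\sigma_\alpha$-odd and $\sigma_\alpha$-even parts. On the odd part $\tau_\alpha=-1$. If $Y$ is even, then $\int Yq/\alpha\,d\nu$ vanishes for even $q$ by symmetry, and for odd $q$ because $q/\alpha\in\cP_{m-2}$. So $\tau_\alpha Y=Y$.
\end{proof}

\section{Positivity of the intertwining operator}\label{S3}

In this section $D$ is the structure of an admissible measure $\omega$. We characterize positivity and derive integral formulas from it.

\subsection{The intertwining operator}

The construction of $V$ is the same as in Dunkl theory. Put $[p,q]:=\int(e^{-H/2}p)(e^{-H/2}q)\,d\gamma$. The spaces $\cP_m$ are mutually orthogonal for this inner product. Since $e^{-H/2}x_n=D_n^*e^{-H/2}$, we have $[x_np,q]=[p,D_nq]$. We write $[\cdot,\cdot]_0$ and $\gamma_0$ for the objects attached to $D_n=\partial_n$.

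\begin{prp}[The operator $V$ and its adjoint]\label{V}
There is a unique degree-preserving linear map $V:\cP\to\cP$ with $V1=1$ and $D_nV=V\partial_n$. It is bijective. With $Q_t:=e^{-t\Delta/2}e^{tH/2}$,
\begin{equation}\label{adj}
\int(Vp)\,q\,d\gamma=\int p\,(Q_1q)\,d\gamma_0\qquad(p,q\in\cP).
\end{equation}
\end{prp}

\begin{proof}
Define the bijection $V$ by $[Vp,q]=[p,q]_0$. Then $[D_nVp,q]=[p,x_nq]_0=[V\partial_np,q]$. Uniqueness follows by induction on the degree, since a polynomial killed by all $D_n$ is orthogonal to $\sum_nx_n\cP$ and hence constant. The left side of \eqref{adj} equals $[Ve^{\Delta/2}p,e^{H/2}q]=[e^{\Delta/2}p,e^{H/2}q]_0$, which is the right side.
\end{proof}

\subsection{A criterion for positivity}

The criterion concerns the operator $T:=\sum_nT_{nn}$. By \eqref{star}, $T$ is symmetric in $L^2(\gamma)$. By \eqref{triple},
\begin{equation}\label{Gamma}
\sum_nx_nD_n=E+\Gamma,\qquad\text{where }\Gamma:=\tfrac12(d-T).
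\end{equation}
In particular $T1=d$. Expanding the double commutator gives
\begin{equation}\label{Tln}
T_{ln}q(x)=\tfrac12H_y\bigl[(y-x)_l(y-x)_n\,q(y)\bigr]_{y=x}.
\end{equation}

\begin{thm}[Equivalent forms of positivity]\label{pos}
Let $C:=\supp\omega$. The following conditions are equivalent.
\begin{enumerate}
\item For $t>0$, the operator $e^{t(H-|x|^2)}$ preserves nonnegative functions in $L^2(\omega)$.
\item If $q\in\cP$ is nonnegative on $C$, then so is $Tq$.
\item $D$ is positive.
\end{enumerate}
Suppose that they hold. Then $C=\R^N$, and
\begin{equation}\label{min}
q\in\cP,\quad q\ge0,\quad q(x)=0\quad\Longrightarrow\quad Hq(x)\ge\Delta q(x).
\end{equation}
The operator $K:=T/d$ is given by probability measures $K(x,dy)$ on the spheres $|y|=|x|$. If $(X_t)$ is the Markov process that starts at $x$ and moves according to $K$ at rate $d/2$, then
\begin{equation}\label{path}
\mu_x\text{ is the law of }\ Z:=\int_0^\infty e^{-t}X_t\,dt .
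\end{equation}
\end{thm}

\begin{proof}
By \eqref{iota}, condition 1 says that $e^{-t\cN}$ preserves nonnegative functions in $L^2(\gamma)$. We use an auxiliary condition:
\begin{enumerate}
\item[$3'$.] If $p\ge0$ on $\R^N$, then $Vp\ge0$ on $C$.
\end{enumerate}

\emph{1 implies 2.} Let $q\ge0$ on $C$, let $x\in C$, and put $g(y)=|y-x|^2q(y)$. The polynomial $e^{-t\cN}g$ is nonnegative on $C$, and $g(x)=0$. Differentiating at $t=0$ gives $-\cN g(x)\ge0$. Since $Eg(x)=0$, formula \eqref{Tln} gives $Tq(x)\ge0$.

\emph{2 implies $3'$.} Let $x\in C$, $r=|x|$ and $C_r=\{y\in C:|y|=r\}$. The functional $q\mapsto Kq(x)$ kills $(|y|^2-r^2)\cP$. If $q>0$ on $C_r$, then $q+A(|y|^2-r^2)^{2j}\ge0$ on $C$ for $4j>\deg q$ and large $A$. Hence $Kq(x)\ge0$. So the functional is integration against a probability measure $K(x,dy)$ on $C_r$. This measure is weakly continuous in $x$, because $K$ preserves $\cP$.

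The process $X_t$ on $C_r$ has the bounded generator $\frac d2(K-1)=-\Gamma$. Fix $\eta\in\R^N$ and put $u_m(x)=\mathbb E_x\ip Z\eta^m$. For $m\ge1$,
\[
\ip Z\eta^m=m\int_0^\infty e^{-t}\ip{X_t}\eta\Bigl(\int_t^\infty e^{-s}\ip{X_s}\eta\,ds\Bigr)^{m-1}dt .
\]
The Markov property therefore gives
\[
u_m=m\int_0^\infty e^{-mt}e^{-t\Gamma}\bigl(\ip\cdot\eta\,u_{m-1}\bigr)dt
=m(m+\Gamma)^{-1}\bigl(\ip\cdot\eta\,u_{m-1}\bigr).
\]
By \eqref{Gamma}, the polynomials $v_m=V(\ip\cdot\eta^m)$ satisfy $(m+\Gamma)v_m=m\ip\cdot\eta\,v_{m-1}$. Hence $u_m=v_m$ on $C_r$. Powers of linear forms span $\cP$, so $Vp(x)=\mathbb E_xp(Z)$ for $x\in C$. This proves $3'$.

\emph{$3'$ implies 1, $C=\R^N$ and \eqref{min}.} Let $q\ge0$ on $C$. By \eqref{adj}, $\int p^2Q_1q\,d\gamma_0\ge0$ for all $p\in\cP$. Polynomials are dense in $L^2((1+|Q_1q|)\gamma_0)$, so $Q_1q\ge0$ on $\R^N$. As $C$ is a cone, dilation gives $Q_tq\ge0$ on $\R^N$ for all $t>0$. Letting $t\to0$, we see that $q\ge0$ on $\R^N$.

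If a unit vector $e$ were not in $C$, then $q=(1-\varepsilon)|x|^2-\ip xe^2$ would contradict this for small $\varepsilon>0$. So $C=\R^N$. Differentiating $Q_tq(x)$ at $t=0$ gives \eqref{min}.

The operator $e^{tH/2}=e^{t\Delta/2}Q_t$ preserves nonnegative polynomials. Hence so does $e^{-t\cN}=e^{-tE}e^{(1-e^{-2t})H/2}$. Since $\cP$ is dense in $L^4(\gamma)$, squares of polynomials are dense in the nonnegative cone of $L^2(\gamma)$. This proves 1.

Thus 1, 2 and $3'$ are equivalent. They imply 3 and \eqref{path}, because $C=\R^N$. Clearly 3 implies $3'$.
\end{proof}

For the structure \eqref{dunkl} one has $T=N+2\sum k_\alpha\sigma_\alpha$, so the criterion contains R\"osler's theorem.

\begin{cor}[The Fourier kernel]\label{kernel}
Let $D$ be positive, and put $\mathcal E(x,y):=\int e^{\ip\xi y}d\mu_x(\xi)$. Then $|\mathcal E(x,-iy)|\le1$ for $x,y\in\R^N$, and
\[
\cF f(y)=c\int\mathcal E(x,-iy)f(x)\,d\omega(x)\qquad(f\in\cW).
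\]
\end{cor}

\begin{proof}
By \eqref{path}, $\mu_x$ is carried by the ball of radius $|x|$. So we may apply \eqref{adj} to the Taylor series of $e^{-i\ip\cdot y}$. This gives
\[
\int\mathcal E(x,-iy)q(x)\,d\gamma(x)=e^{-|y|^2/2}(e^{H/2}q)(-iy).
\]
For $q=e^{-H/4}p$ with $p\in\cP_m$, the right side is $(-i)^me^{-|y|^2/2}q(y)$. This is $\cF(qe^{-|x|^2/2})(y)$.
\end{proof}

\subsection{Integral formulas}

Let $D$ be positive. We now write it in a form of Courr\`ege type \cite{Co}. Define
\[
J(x,dy):=2d\,|y-x|^{-2}K(x,dy)\quad(y\ne x),\qquad \bJ(dx,dy):=\gamma(dx)J(x,dy).
\]
The measure $\gamma(dx)K(x,dy)$ is determined by its moments, and $K$ is a symmetric operator. So this measure is symmetric in $(x,y)$. Consequently $\bJ$ is a symmetric Radon measure on $\{x\ne y\}$.

\begin{prp}[Integral formulas for $H$ and $D_n$]\label{LK}
There are symmetric matrices $a(x)\ge I$ with $\tr a(x)+\frac12\int|y-x|^2J(x,dy)=d$ such that, for $q\in\cP$,
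\begin{align}
T_{ln}q(x)&=a_{ln}(x)q(x)+\frac12\int(y-x)_l(y-x)_n\,q(y)\,J(x,dy),\label{LKT}\\
Hq(x)&=\sum_{l,n}a_{ln}(x)\partial_l\partial_nq(x)+\int\bigl(q(y)-q(x)-\ip{\nabla q(x)}{y-x}\bigr)J(x,dy),\label{LKH}\\
D_nq(x)&=\bigl(a(x)\nabla q(x)\bigr)_n+\frac12\int(y-x)_n\bigl(q(y)-q(x)\bigr)J(x,dy).\label{LKD}
\end{align}
Moreover, $a(x)=I$ for $\gamma$-almost every $x$.
\end{prp}

\begin{proof}
Fix $x$ and $\eta\in\R^N$. Apply \eqref{min} to $\ip\eta{y-x}^2q(y)$. It shows that the functional
\[
q\mapsto\sum_{l,n}\eta_l\eta_nT_{ln}q(x)-|\eta|^2q(x)
\]
is nonnegative on nonnegative polynomials. It kills $(|y|^2-|x|^2)\cP$. As in the proof of Theorem~\ref{pos}, it is a positive measure on the sphere $|y|=|x|$. By polarization, $T_{ln}$ is given by measures $T_{ln}(x,dy)$, and $a_{ln}(x):=T_{ln}(x,\{x\})$ satisfies $a(x)\ge I$.

By \eqref{Tln},
\[
|y-x|^2\,T_{ln}(x,dy)=(y-x)_l(y-x)_n\sum_jT_{jj}(x,dy).
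\]
This gives \eqref{LKT}. The trace formula follows from $T1=d$. Next write
\[
q(y)=q(x)+\ip{\nabla q(x)}{y-x}+\sum_{l,n}(y-x)_l(y-x)_n\,q_{ln}(y),
\]
with polynomials $q_{ln}=q_{nl}$. Then $q_{ln}(x)=\frac12\partial_l\partial_nq(x)$. Since $H$ kills affine functions, $Hq(x)=2\sum T_{ln}q_{ln}(x)$, which is \eqref{LKH}. Applying \eqref{LKH} to $\frac12(y-x)_nq(y)$ gives \eqref{LKD}.

The right sides of \eqref{LKH} and \eqref{LKD} make sense for any smooth $q$. They are bounded by a fixed multiple of the $C^2$-norm, respectively the $C^1$-norm, of $q$ on the ball of radius $|x|$. Taylor expansion and dominated convergence therefore extend $L^2(\gamma)$-identities from polynomials to exponentials. For $e(x)=e^{iR\ip\eta x}$, skew-symmetry of $\tD_n$ and \eqref{tilde} give
\[
\sum_n\int|\tD_ne|^2d\gamma=-\int\bar e\,\bigl(H-E-\tfrac d2+\tfrac14|x|^2\bigr)e\,d\gamma .
\]
Divide by $R^2$ and let $R\to\infty$. In $R^{-1}\bar eD_ne$ and $R^{-2}\bar eHe$, the integrands against $J$ tend to zero and are bounded by a fixed multiple of $|y-x|^2$. Hence
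\[
\int|a(x)\eta|^2d\gamma=\int\ip{a(x)\eta}\eta\,d\gamma\qquad(\eta\in\R^N).
\]
Since $a\ge I$, we have $a^2-a\ge0$. So $a^2=a$, and thus $a=I$, almost everywhere.
\end{proof}

\begin{cor}[Lower bound for $d$]
A positive structure has $d\ge N$, with equality only for $D_n=\partial_n$. In particular, \eqref{aoyama} is not positive for $b<0$.
\end{cor}

\begin{proof}
We have $d\ge\tr a(x)\ge N$. If $d=N$, then $a=I$ and $J=0$.
\end{proof}

\section{The reflection group of a positive structure}\label{S4}

We attach a compact reflection group to each positive structure in Subsection~\ref{S41}, and prove the main theorem in Subsection~\ref{S42}. Subsection~\ref{S43} gives examples of type $O(N)$.

\subsection{From jumps to reflections}\label{S41}

Let $D$ be positive, and let $\Sigma$ be the support of $\bJ$ in $\{x\ne y\}$. If $(x,y)\in\Sigma$, then $|x|=|y|$, so $y=\sigma_{x-y}x$.

\begin{dfn}[The group $G(D)$]
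We write $G(D)$ for the closed subgroup of $O(N)$ generated by the reflections $\sigma_{x-y}$ with $(x,y)\in\Sigma$.
\end{dfn}

\begin{lmm}[Descriptions of $\cI(D)$]\label{inv}
For $f\in\cP$ the following are equivalent:
\begin{enumerate}
\item $f\in\cI(D)$;
\item $Kf=f$;
\item $f(x)=f(y)$ for all $(x,y)\in\Sigma$.
\end{enumerate}
\end{lmm}

\begin{proof}
Condition 1 implies 2 by \eqref{Gamma}. Condition 2 implies 3 because
\[
\iint(f(x)-f(y))^2\,\gamma(dx)K(x,dy)=2\int f\,(f-Kf)\,d\gamma .
\]
If 3 holds, then \eqref{LKD} gives $D_nf=\partial_nf$ almost everywhere. Both sides are polynomials and $\gamma$ has full support, so 1 holds.
\end{proof}

Thus an element of $\cI(D)$ takes the same value at the two ends of a jump. We shall prove that it is invariant under the whole reflection that performs the jump. This is where the commutativity of the $D_n$ is used. Consider the vector fields
\[
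L_{ln}:=(y-x)_n(\partial_{x_l}+\partial_{y_l})-(y-x)_l(\partial_{x_n}+\partial_{y_n})
\]
on $\R^N\times\R^N$.

\begin{lmm}[Approximate invariance of $\bJ$]\label{key}
Let $\Phi_j$ be smooth functions supported in a fixed compact subset of $\{x\ne y\}$. Suppose that $\Phi_j\to0$ uniformly and that the gradients are uniformly bounded. Then $\int L_{ln}\Phi_j\,d\bJ\to0$.
\end{lmm}

\begin{proof}
The details are in Appendix~\ref{A1}. We insert \eqref{LKD} into the weak form of $[D_l,D_n]=0$. The terms linear in $J$ add up to $\frac12\int L_{ln}\Phi_j\,d\bJ$, and the remaining terms tend to zero.
\end{proof}

\begin{thm}[Invariants of a positive structure]\label{invariants}
If $D$ is positive, then $\cI(D)=\cP^{G(D)}$.
\end{thm}

\begin{proof}
A $G(D)$-invariant polynomial lies in $\cI(D)$ by Lemma~\ref{inv}.

For the converse, let $F(x,y)$ be a polynomial that vanishes on $\Sigma$, and let $\chi\in C_c^\infty(\{x\ne y\})$. The functions $\Phi_j=j^{-1}\chi\sin(jF)$ satisfy the hypotheses of Lemma~\ref{key}. On $\Sigma$ we have $L_{ln}\Phi_j=\chi L_{ln}F$. So $\int\chi L_{ln}F\,d\bJ=0$ for every $\chi$, and $L_{ln}F$ vanishes on $\Sigma$. Hence the ideal of $\Sigma$ is stable under all $L_{ln}$.

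Fix $(x,y)\in\Sigma$ and $v\perp x-y$. The fields $L_{ln}$ preserve the function $x-y$, and their values at $(x,y)$ span $\{(u,u):u\perp x-y\}$. So some constant linear combination $L$ of them has the integral curve $t\mapsto(x+tv,y+tv)$. For $F$ in the ideal of $\Sigma$, Taylor's formula gives
\[
F(x+v,y+v)=\sum_j\frac{(L^jF)(x,y)}{j!}=0 .
\]

Now let $f\in\cI(D)$. Since $\cI(D)$ is graded, we may assume that $f$ is homogeneous. By Lemma~\ref{inv}, we may take $F(x,y)=f(x)-f(y)$. As $y+v=\sigma_{x-y}(x+v)$, we find that $f=f\circ\sigma_{x-y}$ on the affine hyperplane $x+(x-y)^\perp$. This hyperplane misses the origin, because $\ip x{x-y}=\frac12|x-y|^2\neq0$. By homogeneity, $f=f\circ\sigma_{x-y}$ everywhere.
\end{proof}

\subsection{The structure theorem}\label{S42}

We begin with the case of a finite group.

\begin{lmm}[The finite case]\label{finite}
Let $D$ be positive, and suppose that $G=G(D)$ is finite. Then $D$ has the form \eqref{dunkl} for a root system with reflection group $G$ and invariant multiplicities $k_\alpha>0$.
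\end{lmm}

\begin{proof}
The vectors $x-y$ with $(x,y)\in\Sigma$ lie on finitely many lines. Let $\mathcal A$ contain one unit vector from each of them. For almost every $x$ off the hyperplanes $\alpha^\perp$, hence for a dense set of $x$, we have $a(x)=I$ and
\[
Tq(x)=Nq(x)+2\sum_{\alpha\in\mathcal A}k_\alpha(x)\,q(\sigma_\alpha x),\qquad 0\le2k_\alpha(x)\le d .
\]

Fix $\alpha\in\mathcal A$ and a vector $\eta$ with trivial stabilizer in $G$. For $g\in G\setminus\{\sigma_\alpha\}$, the linear form $\lambda_g(x)=\ip\eta{\sigma_\alpha x-gx}$ is nonzero. The polynomial
\[
P(x):=T_y\Bigl[\prod_{g\ne\sigma_\alpha}\ip\eta{y-gx}\Bigr]_{y=x}
\]
equals $2k_\alpha(x)\prod_g\lambda_g(x)$ on the dense set. Thus $|P|\le d\prod_g|\lambda_g|$ everywhere. So $P$ can be divided by the $\lambda_g$ one after another. The quotient is a bounded polynomial, hence a constant.

It follows that each $k_\alpha(x)$ equals a constant $k_\alpha$ on a common dense set. There $J(x,\cdot)=\sum_\alpha k_\alpha\,\alpha(x)^{-2}\delta_{\sigma_\alpha x}$, and \eqref{LKD} becomes \eqref{dunkl}. Both sides are polynomials, so \eqref{dunkl} holds everywhere. Likewise $T=N+2\sum k_\alpha\sigma_\alpha$. By the choice of $\mathcal A$, every $k_\alpha$ is positive.

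Restrict the symmetric measure $\gamma(dx)K(x,dy)$ to the pairs with $x-y\in\R\alpha\setminus\{0\}$. This shows that $\gamma$ is $\sigma_\alpha$-invariant off $\alpha^\perp$, and on $\alpha^\perp$ the reflection acts trivially. So $\omega$ is $G$-invariant. By \eqref{Hdef} and \eqref{Tln}, $G$ commutes with $H$ and $T$. Therefore $\sum k_\alpha\sigma_\alpha$ is central in the group algebra of $G$. This says that $\pm\mathcal A$ is a root system and that $k$ is invariant.
\end{proof}

We also need a theorem of Eaton and Perlman \cite{EP}: \emph{an infinite closed subgroup of $O(n)$ that acts irreducibly and is topologically generated by reflections equals $O(n)$.}

\begin{thm}[Structure of positive degree-one structures]\label{main}
A degree-one structure $D$ is positive if and only if there is an orthogonal decomposition $\R^N=U_0\oplus U_1\oplus\dots\oplus U_s$ for which $D$ is a product of structures $D^{(i)}$ on $U_i$ such that:
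\begin{enumerate}
\item $D^{(0)}$ is the Dunkl structure of a finite reflection group $W\subset O(U_0)$ with multiplicities $k_\alpha>0$;
\item for $i\ge1$, we have $\dim U_i\ge2$, and $D^{(i)}$ is positive of type $O(U_i)$.
\end{enumerate}
Here $U_0=0$, $W=\{1\}$ and $s=0$ are allowed. With $G=W\times O(U_1)\times\dots\times O(U_s)$,
\[
\cI(D)=\cP^G,\qquad\supp\mu_x=\conv(Gx)\quad(x\in\R^N).
\]
\end{thm}

\begin{proof}
The intertwining operator of a product is the tensor product of those of the factors. So a product is positive if and only if every factor is, and then $\mu_x$ is a product measure. This proves the ``if'' part. Now let $D$ be positive.

\emph{Step 1: the group.} Divide the vectors $x-y$, $(x,y)\in\Sigma$, into classes under the equivalence relation generated by non-orthogonality. The classes span mutually orthogonal subspaces. A subspace invariant under $\sigma_\xi$ either contains $\xi$ or is orthogonal to it. So the closed group generated by the reflections of one class acts irreducibly on the span of that class. By \cite{EP}, it is finite or is the full orthogonal group of the span.

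Let $U_1,\dots,U_s$ be the spans whose groups are infinite. Let $U_0$ be the orthogonal complement of their sum, and let $W$ be the product of the finite groups. Then $G(D)=W\times O(U_1)\times\dots\times O(U_s)$, and each vector $x-y$ with $(x,y)\in\Sigma$ lies in a single $U_i$.

\emph{Step 2: the splitting.} Write $D_u=\sum u_nD_n$. Let $u\in U_i$ and $v\in U_j$ with $i\ne j$. By \eqref{LKT}, and since $a=I$ almost everywhere,
\begin{equation}\label{split}
[D_u,\ip vx]=0 .
\end{equation}
Let $\mathcal Z_i$ be the joint kernel of the operators $D_v$ with $v\perp U_i$. By \eqref{split}, it contains the ring $\cP(U_i)$ of polynomials on $U_i$. By Proposition~\ref{V}, $\mathcal Z_i=V\cP(U_i)$. Comparing dimensions in each degree gives $\mathcal Z_i=\cP(U_i)$.

Since the $D_n$ commute, they preserve $\mathcal Z_i$. So the $D_u$ with $u\in U_i$ restrict to operators $D^{(i)}$ on $\cP(U_i)$. These inherit (D1) and \eqref{star}. By \eqref{split}, $D$ is the product of the $D^{(i)}$, and so each $D^{(i)}$ is positive.

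The operator $T$ is the sum of the operators $T^{(i)}$ of the factors. Hence the jump directions of $D^{(i)}$ are exactly those of $D$ that lie in $U_i$. Thus $G(D^{(0)})=W$, and $G(D^{(i)})=O(U_i)$ for $i\ge1$. Lemma~\ref{finite} gives assertion 1, and Theorem~\ref{invariants} gives assertion 2. For any decomposition as in the statement, the same theorem gives $G(D)=G$ and $\cI(D)=\cP^G$.

\emph{Step 3: the supports.} We may assume that there is only one factor and that $|x|=1$. The chain $K$ stays in $Gx$. So \eqref{path} gives $\supp\mu_x\subset\conv(Gx)$.

From each point of $Gx$, the chain reaches each nonempty open subset of $Gx$ with positive probability. For a Dunkl structure this is clear. For type $O(N)$, note that $K$ is a symmetric contraction on the finite-dimensional space $\cP_m\subset L^2(\gamma)$. Its Ces\`aro means converge to the orthogonal projection onto its fixed vectors. By Lemma~\ref{inv}, this projection is $p\mapsto|x|^m\int p\,d\nu$. Hence $\frac1n\sum_{j<n}K^j(z,\cdot)\to\nu$ weakly for every $z\in S^{N-1}$, and $\nu$ has full support by Theorem~\ref{pos}.

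Let $z=\sum_it_iz_i$ be a convex combination of points of $Gx$, and let $\varepsilon>0$. There are steps $n_1<n_2<\cdots$ such that, with positive probability, the $n_i$-th state of the chain is within $\varepsilon$ of $z_i$ for every $i$. The holding times are independent of the states and have a positive joint density. So with positive probability, in addition, the $n_i$-th holding interval has $e^{-t}dt$-measure within $\varepsilon$ of $t_i$ for every $i$. On this event $|Z-z|=O(\varepsilon)$. Therefore $z\in\supp\mu_x$.
\end{proof}

\begin{cor}[A converse to the positivity theorem]
Let $N\ge2$, and let $D$ be a positive structure that is not a nontrivial product. Suppose that one of the following holds:
\begin{enumerate}
\item some polynomial $f\notin\R[|x|^2]$ satisfies $D_nf=\partial_nf$ for all $n$;
\item for some $x$, the support of $\mu_x$ is not the whole ball of radius $|x|$.
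\end{enumerate}
Then the $D_n$ are the Dunkl operators of an irreducible finite reflection group, and $\omega=w_k\,dx$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, $D$ is either such a structure or of type $O(N)$. Each condition excludes the second case.
\end{proof}

\subsection{Structures of type $O(N)$}\label{S43}

Here we show that type $O(N)$ is much larger than the family \eqref{aoyama}. Let $N\ge2$ and let $\nu$ have full support. We regard polynomials as functions on $S^{N-1}$. Let $M$ be the operator that acts as $m$ on $\cH_m$. Then \eqref{Hdef} reads
\[
H=\partial_r^2+\frac{d-1}r\partial_r-\frac1{r^2}M(M+d-2).
\]
For an operator $B$ on the sphere, put
\[
\cC(B)f(\theta):=\tfrac12B\bigl(|\cdot-\theta|^2f\bigr)(\theta)=\tfrac12\sum_n[[B,\theta_n],\theta_n]f(\theta).
\]
The operator $T$ commutes with $E$ and $|x|^2$, so it acts on the sphere. By \eqref{Tln},
\begin{equation}\label{Tsphere}
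T=1-\cC\bigl(M(M+d-2)\bigr).
\end{equation}

Fix $b>0$. For an even real $v\in C^\infty(S^{N-1})$ with $|v|<1$, let $T_v$ be the operator $T$ of the measure $(1+v(x/|x|))|x|^{2b}dx$. Write
\[
\mathcal Gf(\theta):=\int_{S^{N-1}}|\theta-\theta'|^{2-N}f(\theta')\,d\theta',
\]
where $d\theta'$ is the uniform probability measure.

\begin{lmm}[Perturbation of $T$]\label{pert}
We have $T_0=N+2b\,\mathcal G$. There are $l\in\mathbb N$ and $C,\varepsilon>0$ such that
\[
|(T_v-T_0)f|\le C\|v\|_{C^l}\,\mathcal G|f|
\]
for all polynomials $f$, whenever $\|v\|_{C^l}<\varepsilon$.
\end{lmm}

\begin{proof}
See Appendix~\ref{A2}. We conjugate the operator $M$ of the uniform measure into that of $\nu$ by a triangular operator close to the identity, and estimate the error by pseudodifferential calculus.
\end{proof}

\begin{thm}[An open set of positive structures]\label{flex}
Let $N\ge2$ and $b>0$. There are $l\in\mathbb N$ and $\varepsilon>0$ with the following property. If $v\in C^\infty(S^{N-1})$ is even and real with $\|v\|_{C^l}<\varepsilon$, then the structure of $(1+v(x/|x|))|x|^{2b}dx$ is positive of type $O(N)$.
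\end{thm}

\begin{proof}
For small $\varepsilon$, Lemma~\ref{pert} gives $T_vf\ge Nf+b\,\mathcal Gf$ whenever $f\ge0$. So the structure is positive by Theorem~\ref{pos}. The same inequality shows that $\Sigma$ contains all pairs $x\ne y$ with $|x|=|y|$. Hence $G(D)=O(N)$, and Theorem~\ref{invariants} applies.
\end{proof}

Non-proportional weights $1+v$ give different structures, by Theorem~\ref{class}. One can choose $v$ with no orthogonal symmetry other than $\pm1$. The two families \eqref{dunkl} and \eqref{aoyama} can also be combined.

\begin{prp}[Radial powers preserve positivity]
If the structure of $\omega$ is positive, then so is that of $|x|^{2b}\omega$ for every $b>0$. In particular, this applies to $|x|^{2b}w_k\,dx$.
\end{prp}

\begin{proof}
For $N=1$ these are rank-one Dunkl structures, so let $N\ge2$. Let $f\ge0$ be a polynomial on the sphere, and let $u\in\bigoplus_m\cH_m$ be its extension with $Hu=0$. For $\varepsilon>0$ we have $H(u-\varepsilon|x|^2)<0$. By \eqref{LKH}, $u-\varepsilon|x|^2$ cannot attain its minimum over the closed unit ball at an interior point. Letting $\varepsilon\to0$ gives $u\ge0$ in the ball.

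Thus $e^{-tM}f(\theta)=u(e^{-t}\theta)\ge0$. It follows that $-\cC(M)=\lim_{t\to0}t^{-1}\cC(e^{-tM})$ preserves nonnegativity. By \eqref{Tsphere}, replacing $d$ by $d+2b$ adds $-2b\,\cC(M)$ to $T$. Now apply Theorem~\ref{pos}.
\end{proof}

\begin{rmk}[What is not decided]
Theorem~\ref{pos} is a criterion for the positive structures of type $O(N)$, but we have no parametrization of them. In particular, we do not know whether the structure in Theorem~\ref{arr} can be positive when the weight is not that of a root system with invariant multiplicities.
\end{rmk}

\section{Appendix}

\subsection{Proof of Lemma~\ref*{key}}\label{A1}

\noindent\textbf{Recall Lemma~\ref{key}.} \emph{If the smooth functions $\Phi_j$ are supported in a fixed compact subset of $\{x\ne y\}$, tend to zero uniformly and have uniformly bounded gradients, then $\int L_{ln}\Phi_j\,d\bJ\to0$.}

\begin{proof}
The operators $\tD_n$ commute and are skew-symmetric in $L^2(\gamma)$. Hence
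\[
\int(\tD_lp\,\tD_nq-\tD_np\,\tD_lq)\,d\gamma=0\qquad(p,q\in\cP).
\]
Extend $\tD_n$ to smooth functions by \eqref{LKD}. As in the proof of Proposition~\ref{LK}, the identity extends to $p=e^{i\ip\eta\cdot}$ and $q=e^{i\ip\zeta\cdot}$. For these functions the integrand is bounded by a fixed multiple of $(1+|\eta|)(1+|\zeta|)(1+|z|^2)$ at the point $z$. By Fourier inversion, every $\Phi\in C_c^\infty(\R^N\times\R^N)$ therefore satisfies
\begin{equation}\label{weak}
\int\bigl[(\tD_l^x\tD_n^y-\tD_n^x\tD_l^y)\Phi\bigr](z,z)\,d\gamma(z)=0 .
\end{equation}
The superscripts indicate the variable in which \eqref{LKD} is applied.

Suppose that $\Phi$ vanishes for $|x-y|<\delta$. At a point $z$ with $a(z)=I$, hence almost everywhere,
\begin{align*}
(\tD_l^x\tD_n^y\Phi)(z,z)={}&\frac12\int(y-z)_n\,\partial_{x_l}\Phi(z,y)\,J(z,dy)\\
&+\frac12\int(x-z)_l\,\partial_{y_n}\Phi(x,z)\,J(z,dx)+B_{ln}(z)+B'_{ln}(z).
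\end{align*}
Here
\begin{align*}
B_{ln}(z)&=\frac14\iint(x-z)_l(y-z)_n\,\Xi_z(x,y)\,J(z,dx)J(z,dy),\\
\Xi_z(x,y)&=\Phi(x,y)-\Phi(x,z)-\Phi(z,y)+\Phi(z,z),\\
B'_{ln}(z)&=-\frac{z_l}4\int(y-z)_n\Phi(z,y)\,J(z,dy)-\frac{z_n}4\int(x-z)_l\Phi(x,z)\,J(z,dx).
\end{align*}
Integrate against $\gamma$. Since $\bJ$ is symmetric, the first two terms give
\[
\frac12\int\bigl[(y-x)_n\partial_{x_l}+(x-y)_l\partial_{y_n}\bigr]\Phi\,d\bJ .
\]
Subtract the same expression with $l$ and $n$ exchanged. Then \eqref{weak} becomes
\begin{equation}\label{final}
\frac12\int L_{ln}\Phi\,d\bJ=-\int\bigl(B_{ln}-B_{nl}+B'_{ln}-B'_{nl}\bigr)d\gamma .
\end{equation}

Now take $\Phi=\Phi_j$, with a common $\delta$ and a common Lipschitz constant $\Lambda$. Recall that $\int|y-z|^2J(z,dy)\le2d$. It follows that $|B'_{ln}(z)|\le d\,|z|\,\|\Phi_j\|_\infty/\delta$. So the terms $B'$ tend to zero in $L^1(\gamma)$.

The function $\Xi_z(x,y)$ vanishes unless $\max(|x-z|,|y-z|)\ge\delta/2$. It also satisfies $|\Xi_z(x,y)|\le2\Lambda\min(|x-z|,|y-z|)$. Consequently
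\[
|x-z|\,|y-z|\,|\Xi_z(x,y)|\le\frac{4\Lambda}\delta\,|x-z|^2|y-z|^2 .
\]
The right side is independent of $j$ and is integrable for $\gamma(dz)J(z,dx)J(z,dy)$. The left side tends to zero pointwise. By dominated convergence, the right side of \eqref{final} tends to zero.
\end{proof}

\subsection{Proof of Lemma~\ref*{pert}}\label{A2}

\noindent\textbf{Recall Lemma~\ref{pert}.} \emph{We have $T_0=N+2b\,\mathcal G$. For some $l$ and $C$, and all $v$ small in $C^l$, we have $|(T_v-T_0)f|\le C\|v\|_{C^l}\,\mathcal G|f|$.}

\medskip
Let $M_v$ be the operator $M$ for the weight $1+v$, and put $\mathcal Q_v=M_v(M_v+d-2)$ with $d=N+2b$. Let $\Psi^s$ be the Fr\'echet space of pseudodifferential operators of order $s$ and type $(1,0)$ on $S^{N-1}$. We use the following standard facts.

\begin{enumerate}
\item[(P1)] The product $\Psi^s\times\Psi^t\to\Psi^{s+t}$, the commutator $\Psi^s\times\Psi^t\to\Psi^{s+t-1}$ and the inclusion $C^\infty\to\Psi^0$ are continuous. Operators in $\Psi^{-1}$ have integrable kernels. The quantity $\kappa(B):=\sup_{\theta\ne\theta'}|\theta-\theta'|^N|B(\theta,\theta')|$ is a continuous seminorm on $\Psi^1$. See \cite{Ta}.
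\item[(P2)] The operator $M_0=\bigl((\frac{N-2}2)^2-\Delta_{S^{N-1}}\bigr)^{1/2}-\frac{N-2}2$ is classical and elliptic of order one. By Egorov's theorem, $B\mapsto e^{itM_0}Be^{-itM_0}$ is a smooth action of the circle on $\Psi^0$. See \cite{Ta,We}.
\item[(P3)] The topology of $\Psi^0$ is defined by the $L^2$-operator norms of the iterated commutators with differential operators of order at most one \cite{Be,Dun,CM}.
\end{enumerate}

\begin{proof}
\emph{The uniform measure.} We have $\mathcal Q_0=-\Delta_{S^{N-1}}+2bM_0$ and $\cC(\Delta_{S^{N-1}})=N-1$. The operator $e^{-tM_0}$ has the Poisson kernel $(1-e^{-2t})|e^{-t}\theta-\theta'|^{-N}$. Using $|e^{-t}\theta-\theta'|^2\ge e^{-t}|\theta-\theta'|^2$ and dominated convergence, we get
\[
-\cC(M_0)=\lim_{t\to0}t^{-1}\cC(e^{-tM_0})=\mathcal G
\]
on polynomials. So \eqref{Tsphere} gives $T_0=N+2b\,\mathcal G$.

\emph{A norm.} For $B\in\Psi^1$, the operator $\cC(B)$ lies in $\Psi^{-1}$ and has the kernel $\frac12|\theta-\theta'|^2B(\theta,\theta')$. Therefore
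\begin{equation}\label{Cbound}
|\cC(B)f|\le\tfrac12\kappa(B)\,\mathcal G|f| .
\end{equation}
By (P1), there is a continuous seminorm $\rho$ on $\Psi^0$ such that
\begin{equation}\label{bil}
\kappa\bigl([A,\mathcal Q_0]B\bigr)\le C\rho(A)\rho(B)\qquad(A,B\in\Psi^0).
\end{equation}
By (P3), we may take
\[
\rho(B)=\sum_{j=0}^n\frac1{j!}\max_{P_1,\dots,P_j}\bigl\|\ad P_1\cdots\ad P_j\,B\bigr\|_{L^2\to L^2},
\]
where the $P_i$ run through a finite set of differential operators of order at most one. Then $\rho(1)=1$, and $\rho$ is submultiplicative by the Leibniz rule.

By (P2), each $B\in\Psi^0$ has a Fourier series $\sum_{j\in\mathbb Z}B_j$ that converges rapidly in $\Psi^0$. The term $B_j$ maps spherical harmonics of degree $m$ to degree $m+j$. Put
\[
\|B\|:=\sum_j\rho(B_j),\qquad\Pi B:=\sum_{j<0}B_j .
\]
Then $\|\cdot\|$ is a continuous submultiplicative norm on $\Psi^0$. It dominates $\rho$, and hence the operator norm. Moreover $\|1\|=1$, $\Pi B\in\Psi^0$ and $\|\Pi B\|\le\|B\|$. By continuity, $\|v\|\le C\|v\|_{C^l}$ for some $l$.

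\emph{Factorization.} We use the Wiener--Hopf iteration, as in Baxter's work on the circle \cite{Ba}. Assume that $\|v\|\le\frac13$. Define $A_0=0$ and $A_{i+1}=-\Pi(v+vA_i)$. Then $\|A_i\|\le\frac32\|v\|\le\frac12$, and $(A_i)$ is a Cauchy sequence for $\|\cdot\|$. Let $A$ be its limit in operator norm, and put $U=1+A$.

The operator $A$ strictly lowers the degree. Passing to the limit in the recursion shows that $(1+v)U$ has no degree-lowering component. Let $Y$ be an ordinary spherical harmonic of degree $m$. Then $UY$ is a polynomial of degree $m$, and $(1+v)UY$ is orthogonal to all polynomials of lower degree. So $UY$ lies in the space $\cH_m$ of the weight $1+v$. This means that $M_vU=UM_0$. Hence, on polynomials,
\[
\mathcal Q_v-\mathcal Q_0=[A,\mathcal Q_0]\,U^{-1}.
\]

Put $R_i=\sum_{j=0}^i(-A_i)^j\in\Psi^0$. Then $\|R_i\|\le2$, and $R_i\to U^{-1}$ in operator norm. By \eqref{Cbound} and \eqref{bil},
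\[
\bigl|\cC\bigl([A_i,\mathcal Q_0]R_i\bigr)f\bigr|\le C\|v\|\,\mathcal G|f| .
\]
The operators $A_i$, $R_i$ and $\mathcal Q_0$ preserve the finite-dimensional spaces of polynomials of bounded degree. So for a polynomial $f$, the left side converges pointwise to $|\cC(\mathcal Q_v-\mathcal Q_0)f|$. By \eqref{Tsphere}, this equals $|(T_v-T_0)f|$.
\end{proof}

\end{document}
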